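\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\NP}{{\sf NP}}
\newcommand{\col}{{\sc Colouring}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}

\title{Colouring Graphs Without a Topological Minor:\\ A Dichotomy for Every Forbidden Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every graph $H$, the complexity of \col{} on graphs that contain no subdivision of $H$. This was open for planar graphs $H$ of maximum degree~$4$, apart from the subdivided stars recently settled by Eagling-Vose, Jooken, Lucke, Martin and Paulusma. We show that there are exactly two sources of hardness: long chains of diamonds in a planar graph, and one vertex added to a subcubic graph. If $H$ excludes neither construction in full, or only one of them, then {\sc $3$-Colouring} is \NP-complete. If it excludes both, then \col{} is polynomial-time solvable. We also obtain a dichotomy for every finite set of forbidden planar graphs. The algorithm rests on a local form of Brooks' Theorem, which reduces the problem to bounded treewidth unless one of the hard constructions is present.
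\end{abstract}

\section{Introduction}

A \emph{$k$-colouring} of a graph gives each vertex one of $k$ colours so that adjacent vertices differ. The problem \col{} asks, given a graph and an integer $k$, whether such a colouring exists. For fixed $k$ we write $k$-\col. As $3$-\col{} is \NP-complete~\cite{Lo73}, a basic task is to find out which forbidden structures make the problem tractable.

The answer depends on how a graph $H$ is forbidden. Complete classifications are known when $H$ is forbidden as an induced subgraph~\cite{KKTW01} or as a minor (see~\cite{JMOPPSV25}). Two standard relations lie between these: the subgraph and the topological minor relation. A graph $H$ is a \emph{topological minor} of $G$ if some subgraph of $G$ is a subdivision of $H$. Otherwise $G$ is \emph{$H$-topological-minor-free}. We answer the following question.

\medskip\noindent
\emph{For which graphs $H$ is \col{} polynomial-time solvable on $H$-topological-minor-free graphs?}

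\medskip\noindent
{\bf Known Results.}
A graph is \emph{subcubic} if its maximum degree is at most~$3$. General frameworks classify many problems under both intermediate relations~\cite{JMOPPSV25}; see~\cite{DPL26} for a recent application to {\sc Chromatic Sum}. They require hardness on subcubic graphs, so Brooks' Theorem~\cite{Br41} puts \col{} outside their scope.

If $H$ is planar and subcubic, then $H$-topological-minor-free graphs have bounded treewidth~\cite{RS86} and \col{} is polynomial-time solvable. If $H$ is non-planar or has a vertex of degree at least~$5$, then the problem is \NP-complete, because $3$-\col{} is \NP-complete on planar graphs of maximum degree~$4$~\cite{GJS76}.

For the subgraph relation, Golovach, Paulusma and Ries~\cite{GPR15} proved a number of hardness results and handled forests on at most seven vertices. Let $S_{p,q,r,s}$ be the subdivided star whose legs have lengths $p\le q\le r\le s$. Johnson et al.~\cite{JMPPSV23} gave an algorithm for $H=S_{1,1,r,s}$. Eagling-Vose, Jooken, Lucke, Martin and Paulusma~\cite{EJLMP25} extended this to $S_{1,q,r,s}$, which completed the classification of subdivided stars. They also classified the subcubic trees with exactly two vertices of degree~$3$.

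\medskip\noindent
{\bf Our Focus.}
For a subdivided star the two relations coincide. Hence~\cite{EJLMP25} settles one family among the planar graphs $H$ of maximum degree exactly~$4$. To our knowledge, the remaining graphs of this kind were open for the topological minor relation. We settle all of them. We do not complete the classification for the subgraph relation; see Section~\ref{s-con}.

\medskip\noindent
{\bf Our Results.}
A \emph{diamond} is $K_4$ minus an edge. Its two non-adjacent vertices are its \emph{tips} and the other two are its \emph{middle} vertices. An \emph{$m$-chain} is a sequence of $m$ diamonds in which consecutive diamonds share a tip. Its \emph{ends} are the first and the last tip, and a $0$-chain is a single vertex. In every $3$-colouring the two ends have the same colour.

A \emph{pattern} $(F,M)$ is a subcubic graph $F$ with a matching $M$ whose edges are ordered pairs $xu$. It is \emph{planar} if $F$ is planar, and \emph{narrow} if $u$ has degree at most~$2$ in $F$ for every $xu\in M$. For $\mu\colon M\to\{0,1,\dots\}$ we define two graphs.
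\begin{itemize}
\item $D(F,M,\mu)$ arises from $F$ by replacing each $xu\in M$ by a $\mu(xu)$-chain with ends $x$ and $u$. If $\mu(xu)=0$, the edge is contracted.
\item For a narrow pattern, $A(F,M,\mu)$ arises from $D(F,M,\mu)$ by adding an \emph{apex} vertex adjacent to $u$ for every $xu\in M$.
\end{itemize}
A graph is \emph{tapered} if it is a topological minor of $D(F,M,\mu)$ for some planar narrow pattern and some $\mu\ge1$. Tapered graphs are planar and have maximum degree at most~$4$.

\begin{theorem}\label{t-main}
Let $H$ be a graph. \col{} on $H$-topological-minor-free graphs is polynomial-time solvable if $H$ is tapered and $H-z$ is subcubic for some vertex $z$. Otherwise it is \NP-complete, even for $k=3$.
\end{theorem}

For forests, and more generally for graphs without short cycles, the condition is simple to check.

\begin{corollary}\label{c-girth}
Let $H$ have no cycle of length $3$ or $4$. \col{} on $H$-topological-minor-free graphs is polynomial-time solvable if $H$ is planar with maximum degree at most~$4$, each vertex of degree~$4$ has a neighbour of degree~$1$, and $H-z$ is subcubic for some vertex $z$. Otherwise it is \NP-complete, even for $k=3$.
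\end{corollary}

The classification of subdivided stars in~\cite{EJLMP25} is the special case $H=S_{p,q,r,s}$. The two relations do differ in general: the tree with two adjacent vertices of degree~$4$ and six leaves is a polynomial case here, but a hard case as a forbidden subgraph~\cite{GPR15}.

Our last result forbids several graphs at once. For $m\ge0$, let $\cD_m$ consist of the graphs $D(F,M,m)$ for planar patterns, and let $\cA_m$ consist of the graphs $A(F,M,m)$ for planar narrow patterns. A set $\cH$ \emph{obstructs} a class if some member of $\cH$ is a topological minor of some graph in the class.

\begin{theorem}\label{t-sets}
Let $\cH$ be a finite set of planar graphs. \col{} on $\cH$-topological-minor-free graphs is polynomial-time solvable if $\cH$ obstructs $\cD_m$ and $\cA_m$ for every $m\ge0$. Otherwise it is \NP-complete, even for $k=3$.
\end{theorem}

\noindent
{\bf Methodology.}
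The hardness proofs use standard gadgets; diamonds play the same role in~\cite{GPR15}. The work lies in the algorithm. By a theorem of Lokshtanov et al.~\cite{LRSZ18}, we may assume that every small separator of the input cuts off only a bounded number of vertices. We guess the colours of a bounded set of vertices whose removal leaves bounded local treewidth. We then turn the parts behind separators of size at most~$2$ into constraints, much as the $T$-type subgraphs are treated in~\cite{EJLMP25}.

The main new step is a local alternative. Each remaining vertex either lies in a \emph{cell}, which for colouring purposes behaves like a vertex of degree~$3$, or is close to a \emph{hub}, which is a chain with four paths leading away from it. Large groups of cells can always be coloured, by a version of Brooks' Theorem. If the treewidth is still large after deleting them, then hubs are spread all over a wall, and we link them into a member of $\cD_m$ or $\cA_m$. The importance of the position of vertices of degree at least~$4$ in a wall is known from the structure theorems of Dvo\v{r}\'ak~\cite{Dv12} and of Liu and Thomas~\cite{LT19}. For colouring, such a vertex may be stretched into a chain, and we do not use those theorems.

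\medskip\noindent
{\bf Paper Organisation.}
Section~\ref{s-pre} lists the results we use, and Section~\ref{s-chains} studies chains and patterns. Sections~\ref{s-hubs} and~\ref{s-cells} contain the structural results on hubs and cells. The algorithm is in Section~\ref{s-alg}. Section~\ref{s-hard} proves hardness and derives the main theorems. Section~\ref{s-con} gives open problems.

\section{Preliminaries}\label{s-pre}

Graphs are finite, simple and non-empty unless stated otherwise. For $X\subseteq V(G)$, let $N_G(X)$ be the set of vertices outside $X$ with a neighbour in $X$. A \emph{model} of $H$ in $G$ is a subgraph of $G$ that is a subdivision of $H$. We identify the vertices of $H$ with their images, the \emph{branch vertices}.

We use Menger's Theorem in its augmenting form: if there are $j+1$ disjoint paths between two sets, then they can be chosen so that their last vertices include those of any given $j$ disjoint paths between these sets.

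A graph is \emph{$(s,c)$-unbreakable} if it has no separation $(U,U')$ of order at most $c$ with $|U\setminus U'|>s$ and $|U'\setminus U|>s$.

\begin{theorem}[\cite{LRSZ18}]\label{t-lrsz}
For every sentence $\varphi$ of monadic second-order logic and every $c$, there is an $s$ with the following property. If $\varphi$ can be decided in polynomial time on $(s,c)$-unbreakable graphs, then it can be decided in polynomial time on all graphs.
\end{theorem}

The next statement follows by taking the decomposition of Grohe and Marx~\cite[Theorem~4.1]{GM15} and refining its torsos that exclude a minor by~\cite[Theorem~4.2]{Gr03}.

\begin{theorem}[\cite{Gr03,GM15}]\label{t-gm}
For every $h$ there is an $a$ such that every $K_h$-topological-minor-free graph has a tree decomposition of adhesion at most $a$ in which each torso $J$ has a set $Z$ of at most $a$ vertices satisfying one of the following:
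\begin{itemize}
\item every vertex of $J-Z$ has degree at most $a$ in $J$;
\item every minor of $J-Z$ of radius at most $r$ has treewidth at most $ar$, for all $r\ge1$.
\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[Section~5]{RS95}}]\label{t-clique}
Let $S\subseteq V(G)$, and let $G$ have a complete minor with at least $2|S|$ branch sets. Suppose no separation $(U,U')$ of order less than $|S|$ has $S\subseteq U$ and a branch set inside $U'\setminus U$. Then for every partition $S_1,\dots,S_j$ of $S$ there are disjoint connected subgraphs $G_1,\dots,G_j$ with $V(G_i)\cap S=S_i$.
\end{theorem}

We use walls and subwalls as in~\cite{KTW18}. A graph of large enough treewidth contains a $w$-wall~\cite{RS86}. The \emph{compass} of a wall $W$ in $G$ is the subgraph induced by the perimeter $O$ of $W$ and the components of $G-V(O)$ that meet $W$. The wall is \emph{flat} if its compass has no two disjoint paths that join opposite corners. We use the standard facts that a subwall $V$ of a flat wall $W$ that avoids the perimeter of $W$ is flat, and that its compass meets $W$ only in $V$. In particular, disjoint such subwalls have disjoint compasses.

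\begin{theorem}[Flat Wall Theorem~\cite{KTW18,RS95}]\label{t-flat}
For every $\tau$ there is a $b$ such that for every $r$ there is a $w$ with the following property. If $G$ has no $K_\tau$ minor and $W$ is a $w$-wall in $G$, then there are a set $Z'$ of at most $b$ vertices and an $r$-subwall of $W$ that is a flat wall of $G-Z'$.
\end{theorem}

The last tool is Brooks' Theorem for correspondence colouring.

\begin{theorem}[\cite{BKP17}]\label{t-dp}
Let $J$ be a connected loopless multigraph. Give each vertex a list of colours at least as large as its degree, and give each edge a set of forbidden colour pairs that forms a matching. If no choice of colours from the lists avoids all forbidden pairs, then the underlying simple graph of each block of $J$ is complete or a cycle.
\end{theorem}

In particular, such a choice exists if $J$ is subcubic and has treewidth at least~$4$.

\section{Chains and Patterns}\label{s-chains}

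Subdividing edges of $F$ outside $M$ preserves every topological minor of $D(F,M,\mu)$ and $A(F,M,\mu)$, and we do so when convenient. We first show that chains are the only way to force two colours to be equal.

\begin{lemma}\label{l-equal}
Let $k\ge3$. Let $x\ne u$ be vertices of a $k$-colourable graph $J$ that have the same colour in every $k$-colouring. Then $J$ contains a subdivided $m$-chain with ends $x$ and $u$, for some $m\ge1$.
\end{lemma}

\begin{proof}
We use induction on $|V(J)|$. The vertices $x,u$ are non-adjacent and lie in the same component.

Suppose a vertex $t$ separates them. Write $J=J_1\cup J_2$, where $x\in J_1$, $u\in J_2$ and only $t$ is shared. If a colouring gave $t$ and $u$ different colours, we could swap the colour of $u$ with a third colour throughout $J_2$, a contradiction. So $x,t,u$ always have the same colour. Every colouring of $J_1$ or $J_2$ extends to $J$. Hence induction applies to both parts, and we concatenate the two chains.

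Otherwise there are two internally disjoint $x$--$u$ paths. If $J-\{x,u\}$ is connected, a shortest path in it between their interiors completes a subdivided diamond. If not, then one component of $J-\{x,u\}$, together with $x$ and $u$, already forces equal colours. Indeed, we could otherwise combine colourings in which $x$ has colour $1$ and $u$ has colour $2$. We apply induction to this smaller graph.
\end{proof}

\begin{lemma}\label{l-long}
Let $H$ have at most $h$ vertices. If $H$ is a topological minor of $D(F,M,h+1)$, then it is one of $D(F,M,\mu)$ for every $\mu\ge h+1$, and the same holds with $A$ in place of $D$. Moreover, if $H$ obstructs $\cD_{h+1}$, then $H$ is tapered.
\end{lemma}

\begin{proof}
Fix a model. Each chain has a diamond whose middle vertices are not branch vertices. Every cycle of the model has at least three branch vertices. So the edges that the model uses in this diamond form at most one path, which joins the tips. We may therefore replace the diamond by a longer chain, which proves the first statement. We may also replace it by a single edge. This cuts the chain into at most two chains, each having an end at which only this edge leaves. The resulting pattern is narrow.
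\end{proof}

\begin{lemma}\label{l-hosts}
If $H$ is tapered and $H-z$ is subcubic for some vertex $z$, then $H$ obstructs $\cD_m$ and $\cA_m$ for every $m\ge0$.
\end{lemma}

\begin{proof}
Fix a model of $H$ in $D(F,M,\mu)$, with $(F,M)$ planar and narrow. At most one edge leaves a chain at its end $u$, so we may lengthen a chain at that end and keep a model.

For $\cD_m$, make every length a multiple of $m+1$. Walk along each chain from $x$, alternately taking $m$ diamonds as a chain of a new pattern and placing the next diamond in the new pattern itself. The new pattern is planar and subcubic.

For $\cA_m$, note that we may join the apex to any vertex of degree at most~$2$ not covered by $M$: replace that vertex by a new edge of $M$. If $m=0$ this works for degree~$3$ as well. As $H-z$ is planar and subcubic, $H$ obstructs $\cA_0$. From now on let $m\ge1$.

Call a tip \emph{full} if it has degree~$4$ in the model. Suppose a tip $t$ other than the end $u$ of its chain is not full. Split $t$ into two adjacent vertices, one taking the two edges of the diamond towards $u$ and one taking the other edges. Move that diamond into $F$. This preserves the model, and the pattern stays planar and narrow. So we may assume that each chain has tips $t_1,\dots,t_r,u$ in this order, with $t_1,\dots,t_r$ full and $r\ge1$. The full tips are exactly the vertices of degree~$4$ of $H$, so each of them equals $z$ or is adjacent to $z$ in $H$. A tip $t_i$ with $1<i<r$ is \emph{inner}; all its neighbours in $H$ lie in its two diamonds. Finally, subdivide each edge of $F$ outside $M$.

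A vertex $y$ of $H$ \emph{serves} a chain if one of the following holds:
\begin{enumerate}
\item[(i)] $y$ is not in the chain and $r\le m$;
\item[(ii)] $y=t_1$ and $r\le m+1$;
\item[(iii)] $m=1$, the full tips other than $y$ are the two tips of one diamond not containing $y$, and one of them is adjacent to $y$ in $H$.
\end{enumerate}
If $y$ serves all chains, then $H$ obstructs $\cA_m$ with $y$ as apex. In (i) and (ii), we keep the part of the chain that starts at its first full tip other than $y$, and lengthen it to $m$. In (iii), we keep that one diamond, let the tip adjacent to $y$ be its end $u$, and suppress the path from this tip to $y$. The rest of the model, without $y$, is subcubic and goes into the pattern. It remains to find $y$.

\smallskip\noindent
\emph{Case 1: $z$ lies in no chain, or is the tip $t_1$ of a chain.} Take $y=z$. A chain avoiding $z$ has no inner tip, so $r\le2$ and (i) or (iii) holds. If $z=t_1$, then $t_3$ cannot be inner, so $r\le3$ and (ii) or (iii) holds.

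\smallskip\noindent
\emph{Case 2: $z$ lies in a chain $\Lambda$ and is not its tip $t_1$.} A path representing an edge at $z$ can leave $\Lambda$ only at $u$. So $z$ has at most one neighbour in $H$ outside $\Lambda$. Hence every other chain has $r=1$ and is served by any $y$ in $\Lambda$. If $\Lambda$ has $r\le2$, take $y=t_1$.

Let $r\ge3$. As $t_2$ is inner, $z$ lies in one of the first two diamonds. A middle vertex of these diamonds is adjacent in $H$ to at most two full tips, so $z\in\{t_2,t_3\}$ and $t_2t_3\in E(H)$. If $r\ge4$, then neither $t_2t_4$ nor $t_1t_3$ is an edge of $H$, which is impossible. So $r=3$. Take $y=t_1$ if $m\ge2$, and $y=t_3$ if $m=1$.
\end{proof}

\section{Hubs: Structural Results}\label{s-hubs}

In Sections~\ref{s-hubs}--\ref{s-alg}, $\cH$ is a finite set of graphs, not necessarily planar, that obstructs every $\cD_m$ and every $\cA_m$. Let $h$ be the largest order of a member of $\cH$. For each $m\le h+1$, fix a pattern witnessing that $\cH$ obstructs $\cD_m$, and one witnessing that it obstructs $\cA_m$. By subdividing, assume that contracting $M$ creates no parallel edges. Let $\nu$ be the largest order of these patterns. Take $a$ from Theorem~\ref{t-gm} and put
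\[c=a+6\nu+1.\]
Fix $k\ge3$ and any $s\ge1$. A quantity is \emph{bounded} if it is bounded in terms of $\cH$, $k$ and $s$. Throughout, $G$ is an $(s,c)$-unbreakable $\cH$-topological-minor-free graph.

\begin{lemma}\label{l-Z}
There are a bounded $p$ and a set $Z$ of at most $a$ vertices such that either $G-Z$ has maximum degree at most $p$, or every minor of $G-Z$ of radius at most $r$ has treewidth at most $pr$, for all $r\ge1$.
\end{lemma}

\begin{proof}
We may assume that $G$ has treewidth greater than $2s+a+1$. In the decomposition of Theorem~\ref{t-gm}, direct each tree edge towards the side with more than $s$ vertices outside the adhesion set. Let $\beta$ be the bag of a sink, with torso $J$ and set $Z$. Each component of $G-\beta$ has at most $s$ vertices, and its neighbourhood is a clique of $J$ with at most $a$ vertices.

Suppose the first outcome of Theorem~\ref{t-gm} holds. For $v\in\beta\setminus Z$, let $U$ be the union of the components of $G-\beta$ adjacent to $v$. Then $|N_G(U)|\le a+1$. If $|U|>s$, then at most $s+a+1$ vertices lie outside $U$, contradicting our assumption on the treewidth. So $v$ has degree at most $s+a$, as does every vertex outside $\beta$.

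Suppose the second outcome holds, and take a minor of $G-Z$ of radius at most $r$. Its branch sets that meet $\beta$ define a minor of $J-Z$ of radius at most $2r$, since paths through components of $G-\beta$ can be shortcut in $J$. The other branch sets are attached to cliques of this minor in groups of at most $s$. So the treewidth is at most $\max(2ar,s+a)$.
\end{proof}

For the rest of this section, $Z$ is as in Lemma~\ref{l-Z} and $G'=G-Z$. Distances are measured in $G'$. The lemma has three consequences.
\begin{enumerate}
\item[(P1)] Balls of bounded radius in $G'$ have bounded treewidth.
\item[(P2)] No vertex $v$ of $G'$ is adjacent to all branch sets of a $(p+1)\times(p+1)$ grid minor of $G'-v$.
\item[(P3)] If $G'$ has a $K_{p+2}$ minor, then $G'$ has maximum degree at most $p$.
\end{enumerate}

\begin{definition}[Hub]
A \emph{hub} consists of disjoint sets $X,S\subseteq V(G')$ with $|X|\le2s+2$, and vertices $x,u\in X$, possibly equal, such that:
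\begin{enumerate}
\item[(H1)] $N_G(X\setminus\{x,u\})\subseteq\{x,u\}\cup S\cup Z$.
\item[(H2)] $G'-X$ contains $|S|$ disjoint paths, the \emph{tails}, which start in $S$ and have $s+1$ vertices each.
\item[(H3)] $G[X]$ contains a subdivided $m$-chain with ends $x,u$, for some $m\ge0$. There are four paths, the \emph{legs}, two starting at $x$ and two at $u$, with their inner vertices in $X$. Apart from their first vertices they are disjoint from each other and from the chain. Either $|S|=4$ and all legs end in $S$ (\emph{type $D$}), or $|S|=3$, three legs end in $S$, and the fourth runs from $u$ to a vertex $z\in Z$ (\emph{type $A$}).
\end{enumerate}
The \emph{signature} of the hub consists of its type, the number $\min(m,h+1)$ and, for type $A$, the vertex $z$. The hub is \emph{near} $v$ if $X$ and the tails lie within distance $\rho=4s+4$ of $v$.
\end{definition}

\begin{lemma}\label{l-link}
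Take at most $\nu$ hubs, near vertices at pairwise distance more than $2\rho$. Let $X$ and $S$ be the unions of their respective sets. If $Q\subseteq V(G'-X)$ and $|Q|<|S|$, then all but at most $s+c+|X|$ vertices of $G$ can be reached from $S\setminus Q$ in $G'-X-Q$.
\end{lemma}

\begin{proof}
Let $C$ be the set of reachable vertices. Some tail avoids $Q$, so $|C|>s$. Let $X_0$ be the set of ends of the chains. By (H1), the set $C\cup(X\setminus X_0)$ has all its neighbours in $Q\cup X_0\cup Z$, which has at most $6\nu+a\le c$ vertices. By unbreakability, at most $s+c$ vertices lie outside $C\cup X$.
\end{proof}

\begin{proposition}\label{p-hubs}
There is a bounded $w$ such that $G'$ has no $w$-wall in which every $(4s+2)$-subwall contains a vertex with a hub near it.
\end{proposition}

\begin{proof}
Suppose $W$ is such a wall, with $w$ large. We find many hubs with the same signature, and consider the pattern $(F,M)$ fixed for this signature. We then find a subdivision of $D(F,M,\mu)$ or $A(F,M,\mu)$ in $G$, in which each edge of $M$ is represented by a hub. Either $\mu$ is a constant $m\le h$, or $\mu\ge h+1$. By Lemma~\ref{l-long}, $G$ then has a member of $\cH$ as a topological minor, a contradiction. Let
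\[\tau=p+2+s+c+2\nu(2s+2)+12\nu.\]

\smallskip\noindent
\emph{Case 1: $G'$ has a $K_\tau$ minor.}
By (P3), $G'$ has bounded degree. So $W$ provides hubs of one signature, one for each vertex of the contracted graph $F/M$, near vertices at pairwise distance more than $2\rho$. Define $X$ and $S$ as in Lemma~\ref{l-link}, and discard the branch sets that meet $X$.

Suppose a separation of $G'-X$ with separator $Q$, where $|Q|<|S|$, cuts off one branch set from $S$. It then cuts off all branch sets that avoid $Q$. There are more than $s+c+|X|$ of these, contradicting Lemma~\ref{l-link}. So Theorem~\ref{t-clique} applies, and we can join the vertices of $S$ in any prescribed pairs by disjoint paths in $G'-X$. We choose the pairs according to the edges of $F/M$. A hub assigned to an edge of $M$ supplies its chain and legs. Any other hub supplies a connected subgraph joining at most three vertices of $S$, which is enough to represent a vertex of $F$. This gives the required subdivision.

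\smallskip\noindent
\emph{Case 2: $G'$ has no $K_\tau$ minor.}
A \emph{frame} in a flat wall is a square array of disjoint subwalls, well spaced and away from the perimeter. Each subwall has four \emph{gates} on its perimeter, called north, east, south and west, where its middle vertical and horizontal paths leave it. These paths join the gates of neighbouring compasses in the manner of a grid. Suppose the subwalls of a large frame receive labels from a bounded set. By the bipartite Ramsey theorem, we can select many rows and columns in which all labels agree. This is again a frame, with its connecting paths running through the discarded subwalls.

By Theorem~\ref{t-flat}, a large subwall of $W$ is flat in $G'-Z'$, where $|Z'|$ is bounded in terms of $\tau$. Take a large frame of large subwalls in it. If every compass has a neighbour in $Z'$, label it by such a neighbour. A subframe with a single label then contradicts (P2). So the compass of some subwall $V$ has no neighbour in $Z'$, and hence $V$ is flat in $G'$.

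Take a large frame in $V$, and consider one of its subwalls, with compass $K$. Peeling off layers gives disjoint nested perimeters $O_1,O_2,\dots,O_{\rho+6}$, where $O_1$ is outermost. We take the subwalls large enough that the interior of the last one contains a vertex $v$ with a hub $(X,S)$ near it. Each of these cycles separates $v$ in $G'$ from the cycles outside it. So the hub lies in the component of $G'-V(O_5)$ containing $v$. Choose four disjoint paths of the wall from $O_4$ to the four gates, each meeting $O_1,\dots,O_4$ and avoiding the hub.

We claim that $K-X$ has $|S|$ disjoint paths from $S$ to gates. Otherwise a set $Q$ with $|Q|<|S|\le4$ separates $S$ from the gates in $K-X$. It misses some $O_j$ with $j\le4$, and one of the four chosen paths. By Lemma~\ref{l-link}, some path of $G'-X-Q$ leads from $S$ to a vertex outside $K$. This path meets $O_j$ before it leaves $K$. From there we reach a gate while avoiding $Q$, a contradiction.

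Extend the legs to the gates along these paths. In type $D$ with $x\ne u$, the two legs at $x$ reach consecutive gates. Otherwise $K$ has two disjoint paths joining opposite gates, and these extend to paths contradicting the flatness of $V$. In type $D$ with $x=u$, we may name the legs so that the same holds.

Label each subwall by the signature of its hub and by the assignment of legs to gates, and pass to a large subframe with a single label. Fix a plane drawing of $F$. Then $F/M$ is a plane graph of maximum degree at most~$4$, and at each contracted edge $xu$ the edges coming from $x$ are consecutive. So $F/M$ can be drawn in a grid of bounded size, with edges as internally disjoint grid paths. By refining the grid and winding the edges around each contracted vertex, we can make the edges of $x$ and of $u$ leave in the directions that the label prescribes.

Transfer this drawing to the subframe. At a contracted vertex we use the hub. At any other grid point we need only connect at most three gates, which is possible inside the compass. This gives the required subdivision.
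\end{proof}

\section{Cells: Structural Results}\label{s-cells}

We now assume that $|V(G)|>3s+c$ and that every subgraph of $G$ on at most $s+3$ vertices is $k$-colourable. Let $Z$ be any set of at most $a$ vertices, let $G'=G-Z$, and let $\psi$ be a $k$-colouring of $G[Z]$. For $X\subseteq V(G')$ write $\partial X=N_G(X)\setminus Z$, and call $X$ \emph{small} if $|X|\le s$. Unbreakability gives:
\begin{enumerate}
\item[(U)] If $|X|\le2s$ and $|\partial X|\le6$, then $X$ is small.
\end{enumerate}
A vertex of $G'$ is a \emph{core vertex} if it lies in no small set $X$ with $|\partial X|\le2$. Let $T$ be the set of core vertices. A \emph{piece} is the vertex set of a component of $G'-T$.

\begin{lemma}\label{l-piece}
Every piece $X$ is small and has $|\partial X|\le2$.
\end{lemma}

\begin{proof}
Every non-core vertex lies in a maximal small connected set $X$ with $|\partial X|\le2$, and $X\cap T=\emptyset$. It suffices to show that $\partial X\subseteq T$. Suppose $y\in\partial X$ lies in a small connected set $Y$ with $|\partial Y|\le2$. By maximality $X\not\subseteq Y$, so $X$ meets $\partial Y$. Then $|\partial(X\cup Y)|\le2$, and (U) contradicts maximality.
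\end{proof}

Let $\Gamma$ be the graph on $T$ in which $x$ and $y$ are adjacent if $xy\in E(G)$ or some piece $X$ has $\partial X=\{x,y\}$. Its edges are represented by internally disjoint paths of $G'$. We express the problem of extending $\psi$ by constraints on $\Gamma$.
\begin{itemize}
\item A colour is allowed at $x\in T$ if it is consistent with $\psi$ and extends, together with $\psi$, to every piece $X$ with $\partial X=\{x\}$.
\item A pair of colours is allowed on $xy\in E(\Gamma)$ if it respects the edge $xy$ of $G$, when present, and extends, together with $\psi$, to every piece $X$ with $\partial X=\{x,y\}$.
\end{itemize}
We discard $\psi$ if a constraint is empty or if $\psi$ does not extend to some piece with $\partial X=\emptyset$. Otherwise $\psi$ extends to $G$ exactly when the constraints have a solution. An edge $xy$ is \emph{thin at $x$} if each colour of $y$ is allowed with either no colour of $x$ or at least $k-1$ of them.

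For $v\in T$, let $X_v$ be the union of all small connected sets $X\subseteq V(G')$ with $v\in X$ and $|N_G(X)|\le3$. Every small set containing $v$ has at least three neighbours in $G'$. By submodularity of $|N_G(\cdot)|$ and (U), the union of two sets as above is therefore again such a set. So if $X_v\ne\emptyset$, then $X_v$ is small and connected, and it has exactly three neighbours, none in $Z$. If $v'\in X_v\cap T$, then $X_{v'}=X_v$. Hence the sets $T_v=X_v\cap T$ are pairwise equal or disjoint.

\begin{definition}[Cell]
A non-empty set $T_v$ is a \emph{cell} if:
\begin{enumerate}
\item[(C1)] at most three edges of $\Gamma$ leave $T_v$, and each is thin at its end in $T_v$;
\item[(C2)] the assignments to $T_v$ that satisfy the constraints of $\Gamma[T_v]$, on both vertices and edges, form a non-empty set closed under permuting the colours.
\end{enumerate}
\end{definition}

\begin{proposition}\label{p-cells}
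Let $Z$ be as in Lemma~\ref{l-Z}, and let the treewidth of $G'$ exceed a suitable bounded number. Then every core vertex $v$ lies in a cell or has a hub near it.
\end{proposition}

\begin{proof}
Let $R$ be the set of vertices of $G'$ at distance at least $\rho$ from $v$. By (P1) we may assume $|R|>s+c$. So every set $X\subseteq V(G')\setminus R$ with $|\partial X|\le6$ is small. As $v$ is a core vertex, Menger's Theorem gives paths $P_1,P_2,P_3$ in $G'$ from $v$ to $R$ that share only $v$. Paths to $R\cup Z$ will always stop at their first vertex in this set.

\medskip\noindent
{\bf Claim 1.} \emph{Let $Y$ be small and let $x,u\in V(G')\setminus Y$, with $Y\cup\{x,u\}$ within distance $s$ of $v$ and $N_G(Y)\subseteq\{x,u\}$. Suppose $G[Y\cup\{x,u\}]$ contains a subdivided chain with ends $x,u$. Suppose also that $G-Y$ has four paths to $R\cup Z$, two from $x$ and two from $u$, which are otherwise disjoint, and that three of them end in $R$. Then there is a hub near $v$.}

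\smallskip\noindent
\emph{Proof.} Put $X'=Y\cup\{x,u\}$, and let $S'$ be the set of second vertices of the four paths. If $S'\subseteq V(G')$ and $G'-X'$ has four disjoint paths from $S'$ to $R$, then $(X',S')$ is a hub of type $D$. Otherwise the fourth path ends in some $z\in Z$, and by symmetry it starts at $u$. If it is a single edge, then $(X',S'\setminus\{z\})$ is a hub of type $A$.

In the remaining case, a set $Q$ of three vertices separates $S'$ from $R$ in $G'-X'$. It has one vertex on each of the three paths to $R$, and none on the fourth. Let $C$ be the set of vertices reachable from $S'\setminus Q$ in $G'-X'-Q$. It avoids $R$ and has $\partial C\subseteq Q\cup\{x,u\}$, so it is small. It contains the interior of the fourth path, and the inner vertices before $Q$ on the other three. So $(X'\cup C,Q)$ is a hub of type $A$.

In each case the tails start within distance $2s+1$ of $v$ and follow the paths to $R$. So they have enough vertices, and the hub is near $v$. \hfill$\diamond$

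\medskip
If $X_v=\emptyset$, then no three vertices separate $v$ from $R\cup Z$. Augmenting $P_1,P_2,P_3$ gives four paths to which Claim~1 applies, with $x=u=v$ and $Y=\emptyset$. So let $N_G(X_v)=\{y_1,y_2,y_3\}$, with $y_i$ on $P_i$. The part of $P_i$ before $y_i$ lies in $X_v$, and the rest lies outside. In what follows $\{i,j,\ell\}=\{1,2,3\}$.

\medskip\noindent
{\bf Claim 2.} \emph{The graph $G-X_v$ has four paths to $R\cup Z$, two from $y_i$ and one from each of $y_j,y_\ell$, which are otherwise disjoint, and three of which end in $R$.}

\smallskip\noindent
\emph{Proof.} Add a twin $y_i'$ of $y_i$ to $G-X_v$. Suppose a set $Q$ of at most three vertices separates $\{y_1,y_2,y_3,y_i'\}$ from $R\cup Z$. It meets each of $P_1,P_2,P_3$, so $y_i'\notin Q$. By the symmetry between the twins, $y_i\notin Q$. Then the component of $G-Q$ containing $v$ includes $X_v\cup\{y_i\}$ and avoids $R\cup Z$. It is small and has at most three neighbours, contradicting the definition of $X_v$. The claim follows by augmenting the outer parts of $P_1,P_2,P_3$. \hfill$\diamond$

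\medskip
Let $B=G[X_v\cup\{y_1,y_2,y_3\}]$. Among the vertices of $P_i$ that meet every path of $B$ from $y_i$ to $\{y_j,y_\ell\}$, let $w_i$ be the one nearest to $v$ along $P_i$. Note that $y_i$ is such a vertex. If $w_i=y_i$, put $Y_i=\emptyset$. Otherwise let $Y_i$ consist of the vertices other than $y_i$ in the component of $B-w_i$ that contains $y_i$. Then $Y_i\subseteq X_v$ and $N_G(Y_i)\subseteq\{w_i,y_i\}$.

The graph $B$ has paths from $w_i$ to $y_j$ and to $y_\ell$ that share only $w_i$. Otherwise a single vertex separates $w_i$ from $\{y_j,y_\ell\}$. That vertex lies on both routes through $v$ along $P_1,P_2,P_3$, hence on $P_i$ nearer to $v$, which contradicts the choice of $w_i$. After their first vertex, these two paths avoid $Y_i\cup\{y_i\}$.

Suppose that $w_i=y_i$, or that $w_i$ and $y_i$ have the same colour in every $k$-colouring of $G[Y_i\cup\{w_i,y_i\}]$. By Lemma~\ref{l-equal}, this graph contains a subdivided chain with ends $w_i,y_i$. Extend the two paths from $w_i$ by Claim~2, and add the two paths from $y_i$ given by that claim. Then Claim~1 yields a hub near $v$. So we may assume for every $i$ that $w_i\ne y_i$ and
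\begin{equation}\label{e-free}
\text{any two distinct colours on $w_i$ and $y_i$ extend to $G[Y_i\cup\{w_i,y_i\}]$.}
\end{equation}

We show that $T_v$ is a cell. The vertex $w_i$ has three paths to $R$ in $G'$ that share only $w_i$, one through each of $y_1,y_2,y_3$. So $w_i\in T$. The set $Y_i$ contains no core vertex. Let $y_i^*$ be the first core vertex after $w_i$ on $P_i$; it exists because pieces are small. The vertices $y_1^*,y_2^*,y_3^*$ are distinct and lie outside $X_v$. Either $y_i=y_i^*$, or $y_i$ lies in a piece $X$ with $\partial X=\{w_i,y_i^*\}$.

Consider any path of $G'$ from $T_v$ to $T\setminus T_v$ with no inner core vertex. Let $y_i$ be its first vertex outside $X_v$. The path must contain $w_i$, so it starts at $w_i$, and its second vertex lies in $Y_i\cup\{y_i\}$. By the previous paragraph it ends at $y_i^*$. This has two consequences. First, the only edges of $\Gamma$ leaving $T_v$ are the three edges $w_iy_i^*$. Second, among the vertices involved in the constraint on $w_iy_i^*$, all neighbours of $w_i$ lie in $Y_i\cup\{y_i\}$.

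Take a colouring that witnesses an allowed pair on $w_iy_i^*$. By~\eqref{e-free}, we can give $w_i$ any colour other than that of $y_i$ and recolour $Y_i$ accordingly. So the edge is thin at $w_i$, and (C1) holds.

A piece $X$ with $\emptyset\ne\partial X\subseteq T_v$ contains no $y_i$, so it lies in $X_v$. As $X_v$ has no neighbour in $Z$, the constraints of $\Gamma[T_v]$ do not depend on $\psi$ and are invariant under permuting colours. Any $k$-colouring of $G[X_v]$ satisfies them. So (C2) holds.
\end{proof}

\section{The Algorithm}\label{s-alg}

We keep the setting of Section~\ref{s-cells}. All objects defined there can be computed in polynomial time by enumerating small sets.

\begin{lemma}\label{l-reduce}
In polynomial time we can replace the constraints on $\Gamma$ by an equivalent system on a subgraph $\Gamma_1$ of $\Gamma$, such that the vertices of $\Gamma_1$ that lie in cells induce a graph of treewidth less than $4s$.
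\end{lemma}

\begin{proof}
Let $e=xy$ be an edge leaving a cell. A colour at $x$ or $y$ is \emph{unsupported} if it occurs in no pair allowed on $e$. We forbid all unsupported colours at their vertices. At an end where $e$ is thin, at most one colour is unsupported.

Suppose both ends lie in cells, so that $e$ is thin at both. If some colour at $x$ is unsupported, then every supported colour at $y$ is allowed with all other colours at $x$. The same holds with $x$ and $y$ exchanged. In either case $e$ is now redundant, and we delete it. If no colour is unsupported, the forbidden pairs on $e$ form a matching.

Let $\Gamma^*$ be the multigraph whose vertices are the cells and whose edges are the remaining edges between cells. Delete all cells that lie in components of $\Gamma^*$ of treewidth at least~$4$, and call the result $\Gamma_1$. As cells are small, the treewidth bound holds.

It remains to extend a solution on $\Gamma_1$ to a deleted component $C$. For each cell of $C$, fix an assignment as in (C2), and group the ends of the leaving edges by their colour. Represent the groups by the vertices of a clique whose edges forbid equal colours. Join these cliques by the edges of $C$ to get a connected multigraph $J$. It contracts to $C$, so it has treewidth at least~$4$.

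By (C1), each vertex of $J$ meets at most three edges, counting both clique edges and edges of $\Gamma$ leaving its cell. Each leaving edge that is not in $J$ excludes at most one colour there. Indeed, either it was deleted as redundant, or it is thin and its other end has a supported colour in the given solution. As $k\ge3$, each vertex of $J$ retains at least as many colours as its degree. By Theorem~\ref{t-dp}, $J$ can be coloured. The groups in one cell receive distinct colours, so a permutation of the fixed assignment extends this colouring to the cell.
\end{proof}

\begin{theorem}\label{t-alg}
If a finite set of graphs $\cH$ obstructs $\cD_m$ and $\cA_m$ for every $m\ge0$, then \col{} is polynomial-time solvable on $\cH$-topological-minor-free graphs.
\end{theorem}

\begin{proof}
These graphs exclude a subdivision of $K_h$, so their degeneracy and chromatic number are at most a constant~\cite{Ma67}. The case $k\le2$ is easy. It therefore suffices to treat each fixed $k\ge3$.

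Let $\varphi$ say that a graph is $\cH$-topological-minor-free and $k$-colourable. This is expressible in monadic second-order logic. Take $c$ as in Section~\ref{s-hubs}, and $s$ from Theorem~\ref{t-lrsz}. We must decide $\varphi$ on an $(s,c)$-unbreakable graph $G$. We first test for the members of $\cH$, which takes polynomial time~\cite{RS95}. By brute force we then deal with the case $|V(G)|\le3s+c$, and with non-colourable subgraphs on at most $s+3$ vertices.

For every set $Z$ of at most $a$ vertices and every $k$-colouring $\psi$ of $G[Z]$ that is not discarded, compute $\Gamma_1$ by Lemma~\ref{l-reduce}. We claim that if $Z$ is as in Lemma~\ref{l-Z}, then $\Gamma_1$ has bounded treewidth for every $\psi$.

Otherwise $\Gamma_1$ contains a $w$-wall with $w$ as large as we like. Every $(4s+2)$-subwall has treewidth at least $4s$, so it contains a core vertex that lies in no cell. Replacing the edges of $\Gamma$ by their paths gives a wall in $G'$ with the same property. In particular, $G'$ has large treewidth. By Proposition~\ref{p-cells}, each of these core vertices has a hub near it. This contradicts Proposition~\ref{p-hubs}.

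So the algorithm finds a set $Z$ for which all graphs $\Gamma_1$ have bounded treewidth. It solves the corresponding constraint systems by dynamic programming. The graph $G$ is $k$-colourable if and only if one of them has a solution.
\end{proof}

\section{Hardness and the Dichotomies}\label{s-hard}

Let $\cA_m^*$ consist of the graphs $A(F,M,m)$ for all narrow patterns, planar or not.

\begin{lemma}\label{l-hard}
For every $m\ge0$, $3$-\col{} is \NP-complete on $\cD_m$ and on $\cA_m^*$.
\end{lemma}

\begin{proof}
Splitting a vertex into the two ends of an $m$-chain preserves $3$-colourability in both directions. For $\cD_m$, start with a planar graph of maximum degree~$4$~\cite{GJS76}. Split each vertex of degree~$4$ so that each end receives two consecutive edges.

For $\cA_m^*$, we reduce from $2$-colourability of $3$-uniform hypergraphs~\cite{Lo73}. Take a path for each hypergraph vertex and a triangle for each hyperedge. Join the three vertices of the triangle, one each, to the paths of the three members of the hyperedge. Use only path vertices in odd positions, and each at most once. This graph is subcubic. Add an apex adjacent to all path vertices.

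If the apex has colour $3$, then each path alternates between colours $1$ and $2$. A triangle can then be coloured exactly when its three neighbours do not all have the same colour. So the graph is $3$-colourable if and only if the hypergraph is $2$-colourable. Finally, split each path vertex into an $m$-chain whose end $u$ receives the edge to the apex and at most one other edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
The polynomial case follows from Lemma~\ref{l-hosts} and Theorem~\ref{t-alg}. If $H$ is not tapered, then by Lemma~\ref{l-long} all graphs in $\cD_{|V(H)|+1}$ are $H$-topological-minor-free. Every graph in $\cA_0^*$ has a vertex whose deletion leaves a subcubic graph, and this property passes to topological minors. So if $H$ has no such vertex, all graphs in $\cA_0^*$ are $H$-topological-minor-free. In both cases Lemma~\ref{l-hard} gives \NP-completeness.
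\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-girth}]
Suppose $H$ is tapered. A vertex of degree~$4$ is a tip and uses both of its edges in some diamond. If neither middle vertex of this diamond is a leaf of the model, then the model has a cycle inside the diamond. This gives a cycle of length at most~$4$ in $H$. So the vertex has a neighbour of degree~$1$.

Conversely, let $H$ be planar with maximum degree at most~$4$, and let each vertex $x$ of degree~$4$ have a neighbour $y$ of degree~$1$. Subdivide another edge at $x$ twice, and join $y$ to both new vertices. This creates a $1$-chain with end $x$ whose other end has degree~$3$, and it preserves planarity. So $H$ is tapered. The corollary now follows from Theorem~\ref{t-main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-sets}]
By Theorem~\ref{t-alg} and Lemma~\ref{l-hard}, it suffices to show that a planar graph $H$ that obstructs $\cA_m^*$ also obstructs $\cA_m$.

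Take a model $J$ of $H$ in $A(F,M,m)$, with the edges of $F$ outside $M$ subdivided, and delete the apex from $J$. For each chain, contract every component of its intersection with $J$ to a single vertex. The result is planar and subcubic. Expand each contracted vertex into a new matching edge $x'u'$. Here $x'$ receives the edges that left the component at $x$, and $u'$ receives the edge that left it at $u$, if there is one. This gives a planar narrow pattern $(F',M')$. Each component embeds in its own copy of the chain, so $A(F',M',m)$ contains $J$.
\end{proof}

\section{Conclusions}\label{s-con}

We classified \col{} on $H$-topological-minor-free graphs for every graph $H$, and for every finite set of forbidden planar graphs. Three questions remain.

First, the classification for the subgraph relation asked for in~\cite{EJLMP25} is still open. Every hard case of Theorem~\ref{t-main} is also hard for that relation. However, our algorithm uses paths of uncontrolled length. It therefore does not decide the four open trees on eight vertices listed there, and it does not imply the result of~\cite{EJLMP25} on trees with two vertices of degree~$3$.

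Second, does Theorem~\ref{t-sets} extend to finite sets that contain non-planar graphs? Theorem~\ref{t-alg} and Lemma~\ref{l-hard} leave only sets that obstruct every $\cD_m$ and every $\cA_m^*$, but fail to obstruct some $\cA_m$. Our reduction cannot simply be made planar, since planar not-all-equal $3$-satisfiability is polynomial-time solvable~\cite{Mo88}.

Third, Theorem~\ref{t-lrsz} is non-constructive, and the degree of our polynomial depends on $H$. Is there an explicit algorithm whose exponent does not depend on $H$?

\end{document}
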